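\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof for cliques versus monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Erd\H os--Szekeres theorem on monotone subsequences has an analogue for triples: if $N$ is large, then every red/blue coloring of the triples of $\{1,\ldots,N\}$ yields a red $s$-clique or a blue monotone path on $n$ vertices. Mubayi and Suk showed that $N=2^{c_s(\log n)^{s-1}}$ suffices, and Gishboliner, Jin and Sudakov improved this to a polynomial in $n$ of degree $s^{O(s)}$. We give a short proof that $N=n^{4s^4}$ suffices. It uses no induction on $s$, and reduces the problem to finding a monotone subsequence in a list of $s^2$ numbers.
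\end{abstract}

\section{Introduction}

Erd\H os and Szekeres \cite{es} proved that every sequence of more than $(s-1)^2$ real numbers has a subsequence of length $s$ that is either non-increasing or strictly increasing. In this note, we use their theorem to bound a Ramsey number for ordered triple systems.

Write $[N]=\{1,\ldots,N\}$, and suppose that the $k$-element subsets of $[N]$ are colored red and blue. A \emph{red $K_s$} is a set of $s$ vertices all of whose $k$-element subsets are red. A \emph{blue monotone path $P_n$} is a sequence $v_1<\cdots<v_n$ in which every $k$ consecutive terms form a blue set. The Ramsey number $r_k(K_s,P_n)$ is the least $N$ for which every coloring contains one of the two. Logarithms are binary. We assume that $s,n\geq 3$, since otherwise $r_3(K_s,P_n)\le 2$.

For graphs, the argument of Erd\H os and Szekeres gives $r_2(K_s,P_n)=(s-1)(n-1)+1$. For triples, Mubayi \cite{m} proved that $r_3(K_4,P_n)=O(n^{21})$, and conjectured that $r_3(K_s,P_n)$ grows polynomially in $n$ for each fixed $s$. Mubayi and Suk \cite{ms} obtained a quasipolynomial bound.

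\begin{theorem}[Mubayi--Suk]\label{quasi}
With $c_s=5^ss!$, the inequality $r_3(K_s,P_n)<2^{c_s(\log n)^{s-1}}$ holds.
\end{theorem}

\noindent Gishboliner, Jin and Sudakov \cite{gjs} then proved the conjecture, with an exponent of order $s^{s-1}$. Theirs is the simplest earlier proof of Theorem \ref{quasi} that we know, up to the value of $c_s$. Our result has an exponent that is polynomial in $s$.

\begin{theorem}\label{main}
For all $s,n\geq 3$, we have $r_3(K_s,P_n)\leq n^{4s^4}$.
\end{theorem}

\noindent This implies Theorem \ref{quasi} with its stated constant, because $4s^4<5^ss!$ and $\log n\leq(\log n)^{s-1}$ for $s,n\geq 3$.

The proofs in \cite{ms} and \cite{gjs} both enlarge a clique one vertex at a time, by counting copies of the structure found at the previous stage. The first is a double induction on $s$ and $n$. The second is an induction over a two-parameter family of cliques with attached paths. It starts from a theorem of Chv\'atal and Koml\'os \cite{ck}, and each step rebuilds the clique and the path in two cases. Our proof needs neither these inductions nor these structures. One lemma about triples produces a nested sequence of $s^2$ sets, and the monotone subsequence theorem then selects the whole clique at once.

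Several ingredients are borrowed. The passage from triples to colored pairs (Theorem \ref{reduce}) is taken from \cite{ms}, and lexicographic sets were brought to this problem in \cite{gjs}. Both papers use supersaturation and then fix all but one vertex, as we do in Lemma \ref{step}. The labels in that lemma are in the spirit of Seidenberg's proof \cite{se} of the Erd\H os--Szekeres theorem, and passing to nested neighborhoods is classical \cite{er}. The new point is to split the colors, in each round, at the colors chosen in the earlier rounds.

As for lower bounds, the cups-caps theorem \cite{es} gives $r_3(K_s,P_n)>\binom{s+n-4}{s-2}$, so the exponent of $n$ is at least $s-2$. A closing remark lowers our exponent to $4s^3$. We do not know whether it can be made linear in $s$.

\section{Lexicographic sets: Proof of Theorem \ref{main}}

Let $\chi$ be a coloring of the pairs of $[N]$ by integers. Following \cite{gjs}, call a set $v_1<\cdots<v_s$ \emph{non-increasing lexicographic} if the color $\chi(v_i,v_j)$, for $i<j$, is a non-increasing function of $i$ alone or a non-increasing function of $j$ alone. In either case,
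\begin{equation}\label{noninc}
\chi(u,v)\geq\chi(v,w)\qquad\text{for all $u<v<w$ in the set.}
\end{equation}
We will find such a set by repeated use of the following lemma.

\begin{lemma}\label{step}
Suppose that $\chi$ uses at most $n-2$ colors, and that these are partitioned into at most $t$ classes, where $t\geq 2$. Let $V\subset[N]$ with $|V|\geq n^t$. Then there are vertices $x,z\in V$, colors $c\geq d$ in the same class, and a set $U\subset V$ with $|U|\geq |V|/n^{4t}$, such that every $y\in U$ satisfies
$$x<y<z,\qquad \chi(x,y)=c,\qquad \chi(y,z)=d.$$
\end{lemma}

\begin{proof}
Call a triple $x<y<z$ \emph{good} if $\chi(x,y)\geq\chi(y,z)$ and these two colors are in the same class. We claim that every set $W\subset V$ of size $m=n^t$ contains a good triple. Give each $y\in W$ a label that records, for each class, the largest color of that class among the $\chi(x,y)$ with $x\in W$ and $x<y$, or a blank if there is none. There are at most $(n-1)^t<m$ labels, so two vertices $y<z$ of $W$ have the same label. In the class of $\chi(y,z)$, the entry of $z$ is at least $\chi(y,z)$. Hence so is the entry of $y$, and a vertex $x$ attaining it completes a good triple.

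A given triple lies in a fraction $\binom{m}{3}/\binom{|V|}{3}\leq (m/|V|)^3$ of the $m$-element subsets of $V$. Therefore $V$ contains at least $|V|^3/n^{3t}$ good triples. There are at most $|V|^2n^2$ possibilities for $x$, $z$, $\chi(x,y)$ and $\chi(y,z)$, so at least $|V|/n^{3t+2}\geq |V|/n^{4t}$ good triples agree in all four. Let $U$ be the set of their middle vertices.
\end{proof}

Let $g(s;q)$ be the least $N$ such that every coloring of the pairs of $[N]$ by at most $q$ integers has a non-increasing lexicographic set of size $s$. Theorem \ref{main} is the combination of the next two statements.

\begin{theorem}\label{reduce}
For $s,n\geq 3$, we have $r_3(K_s,P_n)\leq g(s;n-2)$.
\end{theorem}

\begin{proof}
Let $N=g(s;n-2)$, and take a red/blue coloring of the triples of $[N]$ with no blue $P_n$. For $u<v$, let $\chi(u,v)\in\{2,\ldots,n-1\}$ be the largest number of vertices in a blue monotone path ending with $u,v$, where the pair itself counts as a path. If $u<v<w$ is a blue triple, then appending $w$ to this path shows that $\chi(v,w)>\chi(u,v)$. By (\ref{noninc}), a non-increasing lexicographic set of size $s$ is therefore a red $K_s$.
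\end{proof}

\begin{theorem}\label{lex}
For $s,n\geq 3$, we have $g(s;n-2)\leq n^{4s^4}$.
\end{theorem}

\begin{proof}
Set $t=s^2$ and $N=n^{4t^2}$, and let $\chi$ color the pairs of $[N]$ by at most $n-2$ integers. Starting from $V_0=[N]$, we carry out $t$ rounds. In round $i$, we apply Lemma \ref{step} to $V_{i-1}$, obtaining vertices $x_i,z_i$, colors $c_i\geq d_i$, and a set $V_i\subset V_{i-1}$. The classes for this round are defined as follows: two colors are in the same class if they exceed exactly the same terms of $c_1,\ldots,c_{i-1}$. There are at most $i\leq t$ classes, and $|V_{i-1}|\geq N/n^{4t(i-1)}\geq n^{4t}$, so the lemma does apply.

Let $j<i$. Since $x_i$ and $z_i$ lie in $V_{i-1}\subset V_j$, we have
\begin{equation}\label{nested}
x_j<x_i<z_i<z_j,\qquad \chi(x_j,x_i)=c_j,\qquad \chi(z_i,z_j)=d_j.
\end{equation}
Since $c_i$ and $d_i$ are in the same class of round $i$, we also have
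\begin{equation}\label{key}
c_i>c_j\quad\Longrightarrow\quad d_i>c_j\geq d_j.
\end{equation}

By the Erd\H os--Szekeres theorem, there are indices $i_1<\cdots<i_s$ along which $c_1,\ldots,c_t$ is non-increasing or strictly increasing. In the first case, (\ref{nested}) shows that $x_{i_1}<\cdots<x_{i_s}$ is non-increasing lexicographic, the color of a pair being determined by its left vertex. In the second case, (\ref{key}) gives $d_{i_s}>\cdots>d_{i_1}$. Then (\ref{nested}) shows that $z_{i_s}<\cdots<z_{i_1}$ is non-increasing lexicographic, the color of a pair being determined by its right vertex.
\end{proof}

\begin{remark}
The exponent in Theorems \ref{main} and \ref{lex} drops to $4s^3$ if we use fewer classes. Run the same $s^2$ rounds with $N=n^{4s^3}$. If $c_1,\ldots,c_{i-1}$ ever has a non-increasing subsequence of length $s$, we finish as above. Otherwise, let $h_i(c)\in\{0,\ldots,s-1\}$ be the greatest length of a non-increasing subsequence of $c_1,\ldots,c_{i-1}$ with all terms at least $c$, and take the level sets of $h_i$ as the classes in round $i$. Each round now loses a factor of at most $n^{4s}$. Some $s$ rounds share the same value of $h_i(c_i)=h_i(d_i)$. If $j<i$ are two of them, then $c_j<d_i$, since otherwise appending $c_j$ to a subsequence counted by $h_j(c_j)$ would give $h_i(d_i)>h_j(c_j)$. Thus $d_j\leq c_j<d_i$, and the vertices $z_i$ from these $s$ rounds form the required set.
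\end{remark}

\end{document}
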